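# Onset of stripe order in the Hubbard chain: exact Hartree–Fock results

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ordering transition of the doped repulsive Hubbard chain is determined in unrestricted Hartree–Fock theory, at arbitrary coupling and with no ansatz for the spin and charge profiles. Between quarter and three-quarter filling, the paramagnet is proved to be the unique global minimum up to the Stoner line, where order sets in continuously. This excludes the first order transition and the exponential enhancement of $T_c$ previously attributed to spin-charge interference. The spin-charge coupling and the quartic Landau coefficients are found in closed form, and are shown to govern the global minimum just beyond the line. The order is a phase-locked stripe at weak coupling and fixed doping, but a circular spiral next to the Lifshitz point.

PACS numbers: 64.60.-i, 71.10.Fd, 71.45.Lr, 75.30.Fv

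In doped cuprates and nickelates, an incommensurate spin density wave is accompanied by a charge wave of twice the wave vector [1]. Such stripes appear in Hartree–Fock calculations [2], and Landau theory allows them to form either continuously or through a first order transition driven by spin-charge coupling [3]. Mukhin [4] derived this coupling for the Hubbard chain, using a linearized band and a few collinear harmonics. At low doping he found a first order transition, with $T_c$ raised from order $te^{-2\pi t/U}$ to order $te^{-2\pi t/(f^2U)}$, $f\approx1.2$. Soliton lattice solutions [5] include all harmonics, but assume weak coupling and collinear spins. Spirals have been compared with other states within restricted families or numerically [6]. Rigorous results concern half filling or infinite repulsion [7], or a few uniform states [8].

In this Letter we minimize over all spin and charge configurations on the lattice, at any $U>0$. Our tool is an exact representation of the free energy of electrons in an arbitrary exchange field as an integral of the Lindhard function against a positive weight. It is a trace formula of the kind used for integrable Peierls models [9] and for Jacobi matrices [10]. Its use here requires no integrability. Combined with a proof that the Lindhard function has a single maximum, it fixes the transition line and justifies a Landau expansion uniformly in the size of the system.

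We take the Hamiltonian

$$\mathcal H=-t\sum_{j,\sigma}\big(c^\dagger_{j\sigma}c_{j+1,\sigma}+{\rm h.c.}\big)+U\sum_j\hat n_{j\uparrow}\hat n_{j\downarrow},$$

with $t=1$ and $T=1/\beta>0$. Let $K$ be the hopping matrix, with spectrum $\varepsilon_k=-2\cos k$, and let $f(E)=(1+e^{\beta(E-\mu)})^{-1}$. A Hartree–Fock state is a density matrix $0\le\gamma\le1$ on the infinite chain, with an arbitrary period $L$. Pairing is omitted, since it does not lower the free energy for $U>0$ [7]. Write $\tau$ for the trace per site, $\langle\cdot\rangle$ for the site average, and $n_j$, $\mathbf S_j$ for the charge and spin densities.

The paramagnet $\gamma_0=f(K)$ has density $n$ and doping $x=1-n$. At chemical potential $\mu+Un/2$, the Hartree–Fock grand potential per site is

$$\mathcal F(\gamma)=\tau\big[(K-\mu)\gamma+T\gamma\ln\gamma+T(1-\gamma)\ln(1-\gamma)\big]+U\big\langle\tfrac14(n_j-n)^2-|\mathbf S_j|^2\big\rangle+{\rm const},\tag{1}$$

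where we choose the constant so that $\mathcal F(\gamma_0)=0$.

Let $\Omega(V)$ be the change in the grand potential per site of free electrons caused by a potential $V_j=\phi_j+\mathbf m_j\cdot\boldsymbol\sigma$. Put $a_j=|\mathbf m_j|^2$ and

$$\Phi(\mathbf m,\phi)=\Omega(V)-n\langle\phi\rangle+\langle a-\phi^2\rangle/U,\qquad F(\mathbf m)=\max_\phi\Phi(\mathbf m,\phi).$$

Completing the squares in (1) and using the Gibbs principle gives

$$\mathcal F(\gamma)\ge\Phi(\mathbf m,\phi)+\frac1U\Big\langle\big[\phi_j-\tfrac U2(n_j-n)\big]^2-|\mathbf m_j+U\mathbf S_j|^2\Big\rangle,\tag{2}$$

with equality exactly when $\gamma=f(K+V)$. Hence $\min\mathcal F=\min F$ for each $L$. For a minimizing $\gamma$, the field $\mathbf m=-U\mathbf S$ minimizes $F$, and its maximizing partner is $\phi_j=U(n_j-n)/2$. In particular $|\mathbf m_j|\le U/2$ and $|\phi_j|\le U$. Time reversal makes $\Phi$ even in $\mathbf m$.

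Now consider $H=K+\mathbf m\cdot\boldsymbol\sigma$. Let $\nu$ and $\nu_0$ be the normalized densities of states of $H$ and $K$. Time reversal combined with the factor $(-1)^j$ maps $H$ to $-H$, so $\nu$ is even. The Bloch matrix $H_\theta$ and the $4\times4$ transfer matrix $\mathcal T(z)$ over one period obey $|\det(z-H_\theta)|=|\det(\mathcal T(z)-e^{i\theta})|$ [11]. Averaging the logarithm over $\theta$ gives the Thouless formula

$$\Gamma(z)\equiv\int\ln|z-E|\,d\nu(E)=\frac1{2L}\sum_{i=1}^4\max(0,\ln|\xi_i|)\ge0,\tag{3}$$

where $\xi_i$ are the eigenvalues of $\mathcal T(z)$. We can therefore define a nonnegative weight

$$w(\lambda)=\begin{cases}(4/\pi)\sqrt{4-\lambda^2}\;\Gamma(\lambda),&0\le\lambda\le2,\\[2pt]4\sqrt{\lambda^2-4}\;\nu\big((\lambda,\infty)\big),&\lambda>2.\end{cases}$$

Let $R=\sqrt{z^2-4}\sim z$ and $\Xi(z)=\int\ln(z-E)\,d(\nu-\nu_0)$. The product $R\,\Xi$ is analytic in the upper half plane and is $O(1/z)$ at infinity. It is bounded, because (3) is continuous in $z$. Its imaginary part on the real axis is $\pi w(|\lambda|)/4$, since the free value of $\Gamma$ vanishes on $[-2,2]$. Cauchy's formula then gives

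$$2\,\Xi(z)=-\frac zR\int_0^\infty\frac{w(\lambda)\,d\lambda}{z^2-\lambda^2}.\tag{4}$$

We have $\Omega(\mathbf m\cdot\boldsymbol\sigma)=-2T\sum_\omega\Xi(z)$, where $z=\mu+i\omega$ runs over the fermionic Matsubara frequencies. The coefficient of $z^{-2}$ in (4) gives the total weight. Thus, for a field of any size and shape,

$$\Phi(\mathbf m,0)=\int_0^\infty\Big[\frac1U-\chi(\lambda^2)\Big]w(\lambda)\,d\lambda,\qquad\int_0^\infty w\,d\lambda=\langle a\rangle.\tag{5}$$

Here, with square brackets denoting divided differences,

$$\chi(u)=-T\sum_\omega\frac{z}{R\,(z^2-u)}=\int P[u,E^2]\,d\nu_0(E),\qquad P(u)=\frac{\sqrt u\,\sinh\beta\sqrt u}{2(\cosh\beta\sqrt u+\cosh\beta\mu)}.\tag{6}$$

At $u=2+2\cos q$ this is the static Lindhard function per spin at wave vector $q$.

The weight cannot concentrate:

$$w(\lambda)\le6\langle|\mathbf m|\rangle.\tag{7}$$

For $\lambda=-2\cos k$, the free transfer step preserves the norm $(|\psi_j-\cos k\,\psi_{j-1}|^2+\sin^2k\,|\psi_{j-1}|^2)^{1/2}$. The perturbed step increases it by a factor at most $1+|\mathbf m_j|/|\sin k|$, so (3) gives $w\le16\langle|\mathbf m|\rangle/\pi$. For $\lambda>2$, the Birman–Schwinger trace bound and $(\lambda-K)^{-1}_{jj}=(\lambda^2-4)^{-1/2}$ give $w\le2\langle|\mathbf m|\rangle$.

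We need two properties of $\chi$, which are proved in the last part of the Letter.

(A) For all $T$ and $\mu$, every critical point of $\chi$ on $[0,\infty)$ has $\chi''<0$. Since $\chi>0$ and $\chi(\infty)=0$, there is a single maximum, at a point $s\ge0$.

(B) If $|x|\le1/2$, then $s<4$ at every temperature.

From now on we assume only that $s<4$, and we write

$$s=2+2\cos Q\quad(0<Q\le\pi),\qquad s_2=2+2\cos2Q=(s-2)^2,\qquad\delta=\chi(s)-1/U.$$

The spin-charge couplings and quartic coefficients will turn out to be

$$g_0=\tfrac12\,\partial_\mu\chi(s),\qquad g_2=\frac{2Y(s)+(2-s)Y(s_2)}{4-s},\tag{8}$$

$$\begin{aligned}b_1&=-\frac s2\chi''(s)+\frac{\chi(s)-\chi(4)}{(4-s)^2}+\frac{g_0^2}{\chi(s)+\chi(4)},\\ 2b_2&=\frac s2\chi''(s)+\frac{\chi(s)-\chi(s_2)}{(4-s)^2}+\frac{g_2^2}{\chi(s)+\chi(s_2)}.\end{aligned}\tag{9}$$

Here $Y(u)=T\sum_\omega[R(z^2-u)]^{-1}=\int f_e[u,E^2]\,d\nu_0$, with $f_e(u)=\frac12\sinh\beta\mu/(\cosh\beta\sqrt u+\cosh\beta\mu)$. Thus $Y$ has the sign of $x$.

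Our results are as follows.

**i)** If $U\chi(s)\le1$, the paramagnet is the unique minimizer among states of all periods. If $U\chi(s)>1$, it is not a minimizer. The transition line is exactly $U\chi(s)=1$.

**ii)** The transition is continuous: for minimizers, $\langle|\mathbf S_j|^2\rangle$ and $\langle(n_j-n)^2\rangle$ tend to zero at the line, uniformly in $L$. Moreover, $T_c=O(e^{-2\pi/U})$ as $U\to0$, uniformly in $|x|\le1/2$. Statements i) and ii) also hold at fixed mean density.

**iii)** Approach a point of the line at which $Q\ne\pi,\pi/2$, with $\delta\to0^+$ and $L^2\delta\to\infty$. Then

$$\min\mathcal F=-\frac{\delta^2}{4b}+o(\delta^2),\qquad b=\min(b_1,b_1+b_2)>0.\tag{10}$$

Every minimizer has an envelope $\mathbf M_j\in\mathbb C^3$ such that, with errors measured in root mean square,

$$\begin{gathered}-U\mathbf S_j=\sqrt2\,{\rm Re}\,(\mathbf M_je^{iQj})+o(\delta^{1/2}),\qquad|\mathbf M_j|^2=\frac\delta{2b}+o(\delta),\qquad\mathbf M_{j+1}-\mathbf M_j=o(\delta),\\ \frac U2(n_j-n)=\frac{g_0|\mathbf M_j|^2}{\chi(s)+\chi(4)}+\frac{g_2\,{\rm Re}\,(\mathbf M_j\!\cdot\mathbf M_j\,e^{2iQj})}{\chi(s)+\chi(s_2)}+o(\delta).\end{gathered}\tag{11}$$

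If $b_2<0$, then $|\mathbf M\cdot\mathbf M|=|\mathbf M|^2+o(\delta)$. This is a collinear stripe with a locked charge wave. For $Q>\pi/2$ the coupling $g_2$ has the sign of $x$, so the doped carriers gather at the nodes of the spin density. If $b_2>0$, then $\mathbf M\cdot\mathbf M=o(\delta)$. This is a circular spiral, with no charge wave at this order.

**iv)** Both cases occur. For fixed $0<|x|<1/2$ and small $U$, the order is a stripe. At every temperature there is also a Lifshitz point, where $Q$ leaves $\pi$, and on its incommensurate side the order is a spiral.

*Proof of i) and ii).* Take $\mathbf m=-U\mathbf S$ and $\phi=0$ in (2). By (5),

$$\mathcal F(\gamma)\ge\int_0^\infty\Big[\frac1U-\chi(\lambda^2)\Big]w\,d\lambda+\frac U4\langle(n_j-n)^2\rangle.\tag{12}$$

For $\delta\le0$ the right side is nonnegative. If $\mathcal F=0$, then $w=0$, hence $\mathbf m=0$, and equality in (2) forces $\gamma=\gamma_0$.

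For $\delta>0$, choose a rational $q/2\pi$ with $U\chi(2+2\cos q)>1$. Take $\gamma=f(K+V)$ with $\mathbf m_j=\epsilon\,\mathbf e_z\cos qj$, and with a constant $\phi=O(\epsilon^2)$ that preserves the mean density. Since $n_j-n=O(\epsilon^2)$, equality in (2) gives $\mathcal F\le[1/U-\chi(2+2\cos q)]\langle a\rangle+O(\epsilon^4)<0$. This proves i).

Next suppose $\mathcal F(\gamma)\le0$ and $\bar m=\langle a\rangle^{1/2}>0$. By (5) and (7), $w/\bar m^2$ is a probability density bounded by $6/\bar m$. By (12), the mean of $\chi(\lambda^2)$ under this density is at least $\chi(s)-\delta$. Since $\chi$ has a single maximum, $\bar m$ must tend to zero with $\delta$. Equation (12) also gives $\langle(n_j-n)^2\rangle\le4\delta\bar m^2/U$. This proves continuity.

To bound $T_c$, note that the Lindhard function is at most $1/(4T)$. Small $U$ therefore forces small $T_c$, and then $|x|\le1/2$ implies $|\mu|\le3/2$. Thermal averaging of the zero temperature Lindhard function gives, for $0\le\lambda\le2$,

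$$\chi(\lambda^2)=\int_{-2}^2\frac{\beta\,d\mu'}{4\cosh^2[\beta(\mu'-\mu)/2]}\;\frac1{2\pi v_\lambda}\ln\frac{(v_\lambda+v_{\mu'})^2}{|\lambda^2-\mu'^2|},\qquad v_\lambda=\sqrt{4-\lambda^2}.\tag{13}$$

With $l(y)=-\ln\max(|y|,T)$, this equals $[l(\lambda-\mu)+l(\lambda+\mu)]/(2\pi v_\mu)+O(1)$ uniformly. Using $v_\mu\ge1$, $l(\mu)\le l(0)$ and $2/v_\mu-1=O(\mu^2)$, we find

$$2\pi\chi(s)\le\frac{l(0)+l(\mu)}{v_\mu}+O(1)\le l(0)+\Big(\frac2{v_\mu}-1\Big)l(\mu)+O(1)=\ln\frac1T+O(1).$$

This completes ii).

*Proof of iii).* As in the derivation of Ginzburg–Landau theory from BCS theory [12], we first obtain a priori bounds and then expand. Since $L$ is unbounded, we must also exclude rare regions of large amplitude. Below, $c$, $C$ and $\kappa$ are positive constants, independent of $L$ and $\delta$ and locally uniform in $T$ and $\mu$.

Counting closed paths gives

$$\begin{aligned}\tfrac12\tau H^2&=2+\langle a\rangle,\qquad\tfrac12\tau H^4=6+\langle8a_j+4\mathbf m_j\!\cdot\mathbf m_{j+1}+a_j^2\rangle,\\ \tfrac12\tau H^6&=20+\big\langle48a_j+36\mathbf m_j\!\cdot\mathbf m_{j+1}+6\mathbf m_j\!\cdot\mathbf m_{j+2}+12a_j^2\\&\qquad\qquad+6(a_j+a_{j+1})\,\mathbf m_j\!\cdot\mathbf m_{j+1}+6a_ja_{j+1}+a_j^3\big\rangle.\end{aligned}$$

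Put $\mathbf d_j=\mathbf m_{j+1}+\mathbf m_{j-1}+(2-s)\mathbf m_j$. Expanding (4) through order $z^{-6}$, we obtain

$$I\equiv\int(\lambda^2-s)^2w\,d\lambda=\big\langle|\mathbf d_j|^2+2a_j\,\mathbf m_j\!\cdot\mathbf d_j+(s-1)a_j^2+2a_ja_{j+1}+\tfrac13a_j^3\big\rangle.$$

Multiplying $|(s-2)\mathbf m_j+\mathbf d_j|^2\le2(a_{j+1}+a_{j-1})$ by $a_j$ and averaging gives $4\langle a_ja_{j+1}\rangle\ge(s-2)^2\langle a^2\rangle-4\langle a^{3/2}|\mathbf d|\rangle$. Also $s-1+(s-2)^2/2\ge1/2$. For any field with $|\mathbf m_j|\le U/2$, it follows that

$$I\ge\big\langle\tfrac12|\mathbf d|^2+\tfrac12a^2-8a^3\big\rangle\ge\big\langle\tfrac12|\mathbf d|^2+\tfrac14a^2\big\rangle-Cp,$$

where $p$ is the fraction of sites with $a_j>1/32$.

Each such site produces a state outside the band, as the trial functions of [13] show. Let $\eta$ be a unit spinor times a tent function of height 1 and half-width 512, centered at the site. With $V=\mathbf m\cdot\boldsymbol\sigma$ and $\psi_\pm=(1\mp V/4)\eta$, the bound $K+2\le4$ gives

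$$\sum_\pm\big(\psi_\pm,(K+2\pm V)\psi_\pm\big)\le2\big(\eta,(K+2)\eta\big)-\tfrac12\|V\eta\|^2\le\tfrac1{128}-\tfrac1{64}.$$

So either $\psi_+$ or the time reverse of $\psi_-$ has energy below $-2-c$ for $H$. Choosing centers whose supports are disjoint and not adjacent, we get $\nu((-\infty,-2-c])\ge cp$ from the min-max principle. By the definition of $w$ and $s<4$, this implies $p\le CI$.

Property (A) gives $\chi(s)-\chi(\lambda^2)\ge c(\lambda^2-s)^2$ on the support of $w$, which lies in $\lambda\le2+U/2$. Hence (5) yields

$$\Phi(\mathbf m,0)\ge c\langle|\mathbf d|^2+a^2\rangle-\delta\langle a\rangle.\tag{14}$$

Now let $(\mathbf m,\phi)$ belong to a minimizer. Since $\Omega$ is concave, $0\ge F(\mathbf m)\ge\Phi(\mathbf m,0)+\langle\phi^2\rangle/U$. Therefore

$$\langle|\mathbf d|^2+a^2+\phi^2\rangle=O(\delta^2).\tag{15}$$

For a pointwise bound we use the Combes–Thomas estimate [14]: for bounded $V$ and Matsubara frequencies $\omega$, $\|(z-K-V)^{-1}_{ij}\|\le C|\omega|^{-1}e^{-\kappa|i-j|}$. It shows that the second and higher derivatives of $L\Phi$ decay exponentially in the distances between the sites involved, measured on the ring of $L$ sites.

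For an arc $W$ of this ring, let $(\mathbf m',\phi')$ be the fields switched off on $W$, and set

$$E_W=\sum_{i\in W,\;j\notin W}e^{-\kappa|i-j|}\,(a_i+\phi_i^2+a_j+\phi_j^2).$$

Concavity in $\phi$, followed by the bound on mixed second derivatives, gives

$$LF(\mathbf m)\ge L\Phi(\mathbf m,\phi')+\sum_W\frac{\phi_j^2}U\ge L\Phi(\mathbf m-\mathbf m',0)+L\Phi(\mathbf m',\phi')+\sum_W\frac{\phi_j^2}U-CE_W.$$

The derivative $\partial(L\Phi)/\partial\phi_j$ vanishes at $(\mathbf m,\phi)$ and at $(0,0)$. Comparing with the first point for $j\notin W$, and with the second for $j\in W$, we see that its squares at $(\mathbf m',\phi')$ sum to at most $CE_W$. Strong concavity then gives $LF(\mathbf m')\le L\Phi(\mathbf m',\phi')+CE_W$. Now use $F(\mathbf m)\le F(\mathbf m')$ and apply (14) to $\mathbf m-\mathbf m'$:

$$c\sum_W(a_j^2+\phi_j^2)\le\delta\sum_Wa_j+CE_W.$$

Average this over arcs centered at $j_0$, with radius exponentially distributed at rate $\delta$. Site $j$ lies in $W$ with probability $p_j=e^{-\delta|j-j_0|}$. Sites $i$ and $j$ are separated with probability $|p_i-p_j|\le\delta|i-j|e^{\delta|i-j|}\min(p_i,p_j)$. Hence

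$$\sum_jp_j(a_j^2+\phi_j^2)\le C\delta\sum_jp_j(a_j+\phi_j^2).$$

For small $\delta$, the left side is therefore at most $C\delta^2\sum_jp_j\le C\delta$. Since $j_0$ is arbitrary,

$$\max_j\,(a_j^2+\phi_j^2)=O(\delta).\tag{16}$$

We can now expand $\Omega$. Its term of order $k\ge2$ is $(T/k)\sum_\omega\tau\{[(z-K)^{-1}V]^k\}$, and terms odd in $\mathbf m$ vanish. By (15), (16) and the decay of the kernels, the terms $\phi^3$, $\phi^2m^2$, $\phi^4$ and the fifth order remainder are all $o(\delta^2)$.

Let $\rho=\delta^{1/8}$. Define $\mathbf M_je^{iQj}/\sqrt2$ by applying to $\mathbf m$ a smooth Fourier cutoff, equal to 1 within $\rho$ of $Q$ and to 0 beyond $2\rho$. Its convolution kernel has bounded $\ell^1$ norm.

Off the two windows at $\pm Q$, the symbol $2+2\cos q-s$ defining $\mathbf d$ has modulus at least $c\rho$. So the remainder $\mathbf m_j-\sqrt2\,{\rm Re}(\mathbf M_je^{iQj})$ has mean square $O(\delta^2/\rho^2)$. By (16), its mean fourth power is $O(\delta^{9/4})$. Also $\langle|\mathbf M_{j+1}-\mathbf M_j|^4\rangle\le C\rho^4\langle a^2\rangle$.

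In the $m^4$ and $\phi m^2$ terms we may therefore drop the remainder and evaluate all envelopes at one site, with error $o(\delta^2)$. Quartic terms of total wave vector near $\pm2Q$ or $\pm4Q$ average to zero, because $Q\ne0,\pi/2,\pi$. With $\hat\chi$ denoting the Fourier multiplier $\chi(2+2\cos q)$, the result is

$$\begin{aligned}\Phi={}&\big\langle\mathbf m\cdot(\chi(s)-\hat\chi)\mathbf m\big\rangle+\big\langle-\delta|\mathbf M|^2+A|\mathbf M|^4+\tfrac12(B-A)|\mathbf M\cdot\mathbf M|^2\big\rangle\\&+2\big\langle\phi\,\big[g_0|\mathbf M|^2+g_2\,{\rm Re}(\mathbf M\cdot\mathbf M\,e^{2iQj})\big]\big\rangle-\big\langle\phi\,(\chi(s)+\hat\chi)\phi\big\rangle+o(\delta^2).\end{aligned}\tag{17}$$

Spin rotation symmetry allows only these two quartic invariants. Their coefficients are fixed by evaluating a circular and a linear wave. Let $G_j=(z-\varepsilon_{k+jQ})^{-1}$, and let a bar denote the average over $k$. Then

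$$A=\tfrac12T\sum_\omega\overline{G_0^2G_1^2},\quad B=T\sum_\omega\overline{G_0^2G_1G_{-1}},\quad g_0=T\sum_\omega\overline{G_0^2G_1},\quad g_2=T\sum_\omega\overline{G_{-1}G_0G_1}.$$

The averages are computed by residues, using $\varepsilon_{k+Q}+\varepsilon_{k-Q}=(s-2)\varepsilon_k$ and $(\varepsilon_k-\varepsilon_{k+Q})(\varepsilon_k-\varepsilon_{k-Q})=(4-s)(\varepsilon_k^2-s)$. With $\Delta=z^2-s$,

$$\overline{G_0^2G_1}=-\frac12\,\partial_z\frac z{R\Delta},\qquad\overline{G_{-1}G_0G_1}=\frac1{(4-s)R}\Big[\frac2\Delta+\frac{2-s}{z^2-s_2}\Big],$$

$$\overline{G_0^2G_1^2}=\frac z{R\Delta^2}\Big[1+\frac{2s}\Delta+\frac2{z^2-4}\Big],\qquad\overline{G_0^2G_1G_{-1}}=\frac z{R\Delta^2}\Big[1+\frac1{z^2-4}+\frac{(s-1)^2}{z^2-s_2}\Big].$$

The first line gives (8). By (6), the frequency sums of the second line are divided differences of $\chi$. Since $\chi'(s)=0$ and $s_2-s=(s-1)(s-4)$,

$$A=-\frac s2\chi''(s)+\frac{\chi(s)-\chi(4)}{(4-s)^2}>0,\qquad B=\frac{2\chi(s)-\chi(4)-\chi(s_2)}{(4-s)^2}>0.$$

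The second line of (17) is maximized, up to $o(\delta)$, by the charge field in (11). That field obeys (15) and (16), so the expansion applies to it as well. By strong concavity, the true $\phi$ differs from it by $o(\delta)$. Substituting,

$$F(\mathbf m)=\big\langle\mathbf m\cdot(\chi(s)-\hat\chi)\mathbf m\big\rangle+\big\langle-\delta|\mathbf M|^2+b_1|\mathbf M|^4+b_2|\mathbf M\cdot\mathbf M|^2\big\rangle+o(\delta^2),\tag{18}$$

with the coefficients (9). They satisfy $b_1\ge A>0$ and $b_1+b_2\ge(A+B)/2>0$.

The first term of (18) is at least $c\langle|\mathbf M_{j+1}-\mathbf M_j|^2\rangle$. The second is the average of

$$-\frac{\delta^2}{4b}+b\Big(|\mathbf M|^2-\frac\delta{2b}\Big)^2+\Big[(b_1-b)|\mathbf M|^4+b_2|\mathbf M\cdot\mathbf M|^2\Big].$$

The last bracket is nonnegative because $0\le|\mathbf M\cdot\mathbf M|\le|\mathbf M|^2$. This proves the lower bound in (10).

For the upper bound, take the fields (11) with a constant optimal $\mathbf M$, and replace $Q$ by the nearest multiple of $2\pi/L$. This replacement costs $O(\delta/L^2)+o(\delta^2)=o(\delta^2)$. For $\gamma=f(K+V)$, the first square in (2) is $o(\delta^2)$, and (10) follows. Each nonnegative term just identified must then be $o(\delta^2)$ for a minimizer, which gives the remaining assertions of iii).

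*Proof of iv).* Fix $0<|x|<1/2$ and let $U\to0$, so that $T\to0$ on the line. Put $\lambda=|\mu|+Ty$ in (13). Up to an additive constant, $2\pi v_\mu\chi$ converges to $-{\rm Re}\,\Psi(\frac12+\frac{iy}{2\pi})$, together with two derivatives, on bounded intervals of $y$. Here $\Psi$ is the digamma function. The limit has a nondegenerate maximum at $y=0$. By (A), it follows that $Q\to\pi(1-|x|)$ and $\chi''(s)\le-c/T^2$.

The other terms of $b_2$ grow at most like a power of $\ln(1/T)$. Indeed, $\chi(s)$ is of order $\ln(1/T)$, and $|f_e[u,e]|\le C/(T+|e-\mu^2|)$ gives $Y=O(\ln(1/T))$. Hence $b_2<0$.

Now fix $T$. By (A), $s$ depends continuously on $\mu$. With $r(u)=P(u)/u$, we have $\chi'(0)=\int r[0,E^2]\,d\nu_0$. By (19) below, this is negative at $\mu=0$ and positive for large $|\mu|$. So there is a value of $\mu$ at which $s$ leaves zero. As it is approached with $s>0$, we have $s\chi''(s)\to0$ and $\chi(s)-\chi(s_2)\to\chi(0)-\chi(4)>0$. Hence $b_2>0$ nearby.

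*Proof of (A) and (B).* Put $y=\beta\sqrt u$ and $h=\cosh\beta\mu$. Differentiation gives

$${\rm sign}\,r'={\rm sign}\Big(h-\frac{N_1(y)}{N_2(y)}\Big),\qquad N_1=2\int_0^y\sinh^2v\,dv,\quad N_2=\int_0^yv\sinh v\,dv.\tag{19}$$

The ratio $N_1/N_2$ increases from 2 to infinity, because the ratio $4^k/(2k)$ of the Taylor coefficients does.

For the sign arguments that follow, we rescale so that $u=y^2$ and $P=y\sinh y/(\cosh y+h)$. We use Descartes' rule of signs in this form. Suppose $\sum_ke_ku^k/(2k)!$ is entire, and $e_1,e_2,\dots$ is a strictly concave sequence tending to $-\infty$. Then the sum is negative for large $u$ and has at most three zeros in $u\ge0$, counted with multiplicity. If $e_0\le0$, it has at most two zeros in $u>0$. This holds because the positive $e_k$ with $k\ge1$ form a single block.

In each application we subtract $(p_0+p_1u)(\cosh y+h)$ with $p_1>0$. For $k\ge1$ this contributes $-p_0-2k(2k-1)p_1-2hp_1\delta_{k1}$ to $e_k$, which is strictly concave and tends to $-\infty$ quadratically.

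First suppose $r'(u_0)\le0$ at some $u_0>0$. The tangent $p_0+p_1u$ to $P$ at $u_0$ has $p_0=-u_0^2r'(u_0)\ge0$ and $p_1>0$. The rule applies to $(\cosh y+h)(P-p_0-p_1u)$, since $y\sinh y$ contributes $2k$ to $e_k$. Here $e_0\le0$, so the double zero at $u_0$ is the only positive zero. Thus $P$ lies below its tangent, and

$$r'(u_0)\le0\quad\Longrightarrow\quad\chi'(u_0)=\int P[u_0,u_0,E^2]\,d\nu_0<0.\tag{20}$$

An elementary estimate, given in note [15], shows that $|x|\le1/2$ implies $h\le N_1(2\beta)/N_2(2\beta)$. By (19) and (20), $\chi$ then has negative slope at and beyond the band edge. This is (B).

Next let $u_0\ge0$ be a critical point of $\chi$. Then $r'(u_0)>0$. For $u_0>0$ this follows from (20). For $u_0=0$, (19) shows that $r$ would otherwise decrease everywhere, giving $\chi'(0)<0$. We construct a linear function $\ell(u)=\alpha_0+\alpha_1u$ with $\ell(u_0)=1$ such that

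$$(\ell P)[u_0,u_0,u_0,e]<0\qquad\text{for all }e>0.\tag{21}$$

All derivatives below are taken at $u_0$.

If $P''\ge0$, take $\alpha_1=-P''/(2P')\le0$, so that $(\ell P)''=0$. Let $p_0+p_1u$ be the tangent to $\ell P$. Its slope is $p_1=(2P'^2-PP'')/(2P')$. This is positive because $1/P=y^{-1}\coth y+h/(y\sinh y)$ has positive second derivative in $u$, by the partial fraction expansion of $\coth$ and the product formula for $\sinh$. (At $u_0=0$ the slope is simply $P'>0$.) The term $\ell\,y\sinh y$ contributes the concave sequence $2k\alpha_0+2k(2k-1)(2k-2)\alpha_1$. Hence the triple zero of $\ell P-p_0-p_1u$ at $u_0$ is its only zero, and the function is negative beyond it. This is (21).

If $P''=2r'+u_0r''<0$, take $\alpha_1=-r''/(2r')>0$. Then $(\ell r)''=0$ and $\alpha_0=P''/(2r')<0$. The tangent $p_0+p_1u$ to $\ell r$ has slope $p_1=r'+\alpha_1r>0$. The term $\ell\,y^{-1}\sinh y$ contributes the concave sequence $\alpha_0/(2k+1)+2k\alpha_1$. Hence $(\ell r-p_0-p_1u)/(u-u_0)^3<0$. Multiplying by $u$ gives (21).

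By the Leibniz rule, the left side of (21) equals $P[u_0,u_0,u_0,e]+\alpha_1P[u_0,u_0,e]$. Integration over $\nu_0$ gives $\frac12\chi''(u_0)+\alpha_1\chi'(u_0)<0$. Since $\chi'(u_0)=0$, this proves (A).

All of these statements concern the Hartree–Fock functional. Fluctuations destroy long-range order in an isolated chain at $T>0$, and we make no claim about the renormalization group part of [4]. Within mean-field theory, iii) describes only the vicinity of the transition and leaves out the commensurate values $Q=\pi$ and $\pi/2$. The case $s\ge4$, which requires $|x|>1/2$, is not treated.

In conclusion, the Stoner criterion gives the exact transition line of the unrestricted Hartree–Fock Hubbard chain for all $U>0$ and $|x|\le1/2$, and the transition is continuous. The phase locking of spin and charge found in [4] is confirmed at weak coupling and fixed doping, and its strength is given at any coupling by (8). The first order transition and the exponential increase of $T_c$ found there do not survive unrestricted minimization. The sign of $b_2$ in (9) decides whether the incommensurate order that first appears is a stripe or a spiral.

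**References and notes**

[1] J. M. Tranquada et al., Nature **375**, 561 (1995).

[2] J. Zaanen and O. Gunnarsson, Phys. Rev. B **40**, 7391 (1989); H. J. Schulz, J. Phys. (Paris) **50**, 2833 (1989); Phys. Rev. Lett. **64**, 1445 (1990). The last paper uses a weak coupling Landau expansion in two dimensions to compare collinear and spiral order.

[3] O. Zachar, S. A. Kivelson and V. J. Emery, Phys. Rev. B **57**, 1422 (1998).

[4] S. I. Mukhin, *Stripe phase ordering as quantum interference phenomenon*, cond-mat/9811409.

[5] K. Machida and M. Fujita, Phys. Rev. B **30**, 5284 (1984); S. I. Matveenko and S. I. Mukhin, Phys. Rev. Lett. **84**, 6066 (2000); S. I. Mukhin and S. I. Matveenko, cond-mat/0311019. For continuous transitions to the soliton lattice in the related Gross–Neveu model, see M. Thies and K. Urlichs, Phys. Rev. D **67**, 125015 (2003).

[6] J. H. Samson, cond-mat/9511116. For two dimensions, see R. Scholle et al., arXiv:2303.15358 and arXiv:2403.09862.

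[7] V. Bach, E. H. Lieb and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[8] C. Charlier, E. Langmann and J. Lenells, arXiv:2512.20441 (square lattice).

[9] E. D. Belokolos, Teor. Mat. Fiz. **45**, 268 (1980); S. A. Brazovskii, I. E. Dzyaloshinskii and I. M. Krichever, Zh. Eksp. Teor. Fiz. **83**, 389 (1982).

[10] R. Killip and B. Simon, Ann. Math. **158**, 253 (2003); F. Nazarov, F. Peherstorfer, A. Volberg and P. Yuditskii, Int. Math. Res. Not. **2005**, 155.

[11] L. G. Molinari, math-ph/0210042, Proposition 2, and arXiv:1210.8001; D. J. Thouless, J. Phys. C **5**, 77 (1972).

[12] R. L. Frank, C. Hainzl, R. Seiringer and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012).

[13] D. Damanik, D. Hundertmark, R. Killip and B. Simon, Commun. Math. Phys. **238**, 545 (2003).

[14] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[15] Put $y=2\beta$, $h'=\sqrt{h^2-1}$ and $\epsilon=h-h'$. The doping

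$$|x|=\frac2\pi\int_0^{\pi/2}\frac{h'\,dk}{h+\cosh(y\cos k)}$$

increases strictly with $|\mu|$. It therefore suffices to show that $|x|\ge1/2$ at $h=N_1(y)/N_2(y)$. The integrands at $k$ and $\pi/2-k$ sum to at least 1 exactly when

$$[\cosh(y\cos k)+\epsilon]\,[\cosh(y\sin k)+\epsilon]\le h'^2.$$

The function $\ln(\cosh\sqrt u+\epsilon)$ is concave, by (19) with $\epsilon<2$ in place of $h$. So we need only check $k=\pi/4$, where the condition reads $h-\cosh(y/\sqrt2)\ge2\epsilon$.

Now $h\ge2$ gives $2\epsilon\le1.08/h$, and the Cauchy–Schwarz inequality gives $N_2^2\le y^3N_1/6$. Thus it is enough to prove $Z\equiv N_1-N_2\cosh(y/\sqrt2)\ge0.18\,y^3$. With $\alpha=1/\sqrt2$,

$$Z=\sum_{k\ge1}\frac{Z_k\,y^{2k+1}}{(2k+1)!},\qquad Z_k=4^k-\tfrac12\big[(2k-\alpha)(1+\alpha)^{2k}+(2k+\alpha)(1-\alpha)^{2k}\big].$$

The first five values are $2,\ 2,\ -3/2,\ -7,\ 379/8$. The later ones are positive, since $1-Z_k/4^k$ decreases for $k\ge5$. Hence, with $v=y^2$,

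$$Z\ge\frac{y^3}3+\frac{y^5}{60}\Big(1-\frac v{56}-\frac{v^2}{864}+6\cdot10^{-5}\,v^3\Big).$$

The bracket is nonnegative. For $v\le20$ its first term dominates both negative terms, and for $v\ge56$ its last term does. In between, the first term dominates the second and the last dominates the third. Therefore $Z\ge y^3/3$.
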